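\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\mean}[1]{\langle #1\rangle}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\def\Xint#1{\mathchoice{\XXint\displaystyle\textstyle{#1}}{\XXint\textstyle\scriptstyle{#1}}{\XXint\scriptstyle\scriptscriptstyle{#1}}{\XXint\scriptscriptstyle\scriptscriptstyle{#1}}\!\int}
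\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}\vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\def\fint{\Xint-}
\allowdisplaybreaks

\title[Endpoint boundary estimates]{Endpoint boundary estimates for elliptic operators in divergence form with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove boundary regularity estimates for elliptic systems in divergence form, and Hopf-Oleinik type estimates for elliptic equations, in terms of $L^1$-mean oscillations. This is the endpoint case of estimates of Dong and Jeon, and the exponent $1$ cannot be lowered. The regularity estimates hold in arbitrary open sets. No VMO assumption is needed for the averaged gradient bound or, for equations, for the pointwise bound. For positive solutions we also identify the leading term of the growth rate, with an error that is quadratic in the $L^2$-mean oscillation.
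\end{abstract}

\maketitle

\section{Introduction}
When the coefficients or the domain are rough, a solution of an elliptic equation need not be Lipschitz, and a positive solution need not leave the boundary at a linear rate. This paper gives quantitative bounds for both failures.

\subsection{Boundary regularity}
Solutions of divergence form equations and systems are $C^1$ when the $L^1$-mean oscillation of the coefficients is a Dini function. This is due to Dong and Kim \cite{DK17}; boundary versions are in \cite{DEK18,DJV24}. Continuity of the coefficients does not suffice even for a gradient bound \cite{JMV09}.

Without the Dini condition, one expects difference quotients at scale $\rho$ to grow at most like
\begin{equation}\label{eq:old}
\exp\left(C\int_\rho^1\frac{\omega_{A,p}(s)}s\,ds\right),
\end{equation}
where $\omega_{A,p}$ is the $L^p$-mean oscillation of the coefficients. Nguyen \cite{Ngu22} proved such a bound for interior averages of the gradient, with $p=2$ for measurable coefficients and with $1<p<2$ for coefficients of small BMO seminorm. He asked whether the smallness is needed. Dong and Jeon \cite{DJ25} obtained a pointwise bound up to the boundary, for systems with VMO coefficients above a Lipschitz graph with VMO gradient. Their modulus contains the $L^{p_0}$-mean oscillations, $p_0>1$, of the coefficients and of the gradient of the graph, and the $L^p$-mean oscillations, $p>n$, of the data. These results do not reach the exponent $1$ of the Dini theory.

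Our first theorem takes all exponents equal to $1$. It also replaces the oscillation of the gradient of the graph by a flatness coefficient defined for every open set. For large-scale Lipschitz estimates in rough domains under uniform flatness assumptions, see \cite{KP15,Zhu20}.

\subsection{Hopf-Oleinik type lemma}
We refer to \cite{AN22} for the history of the boundary point lemma. In divergence form it is known under Dini mean oscillation conditions \cite{RSS23,DJV24}. In the VMO setting, \cite{DJ25} bounds the normal difference quotient from below by the reciprocal of a factor like \eqref{eq:old}, again with an exponent larger than $1$. Our second theorem gives the exponent $1$ for measurable coefficients in Lipschitz domains. It uses only balls centered at the boundary point in question, and it has a version in arbitrary open sets.

A bound in terms of the size of the oscillation ignores cancellation. Our third theorem takes it into account. It gives a necessary and sufficient condition for the Hopf-Oleinik lemma when the square of the $L^2$-mean oscillation at the point is a Dini function.

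\subsection{Main results}
Let $n\ge2$ and let $\Omega\subset\R^n$ be open. We write $\omega_F$ for the $L^1$-mean oscillation of $F$. The flatness coefficient $\beta$ compares $\Omega$ with a half-space, measuring the surplus of $\Omega$ by volume and the deficit by a capacity. Precise definitions are in Section~\ref{sec:prel}.

Consider the system for $u=(u^1,\dots,u^m)$
\begin{equation}\label{eq:pde}
\begin{cases}
\div(A\D u)=\div f&\text{in }\Omega\cap B_1,\\
u=g&\text{on }\partial\Omega\cap B_1,
\end{cases}
\end{equation}
with $f\in L^\infty(\Omega\cap B_1)$ and $g\in W^{1,\infty}(B_1)$. Put $K:=\|f\|_{L^\infty}+\|\D g\|_{L^\infty}$ and
\begin{align*}
W(\rho,s)&:=\exp\left(C_1\int_\rho^s\frac{(\omega_A+\beta)(t)}t\,dt\right),\\
\sigma(\rho)&:=\left(\|u-g\|_{L^1(\Omega\cap B_1)}+K\right)W(\rho,1)+\int_\rho^1\frac{(\omega_f+\omega_{\D g})(s)}s\,W(\rho,s)\,ds.
\end{align*}

\begin{theorem}\label{thm:reg}
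Let $\Omega$ be any open set, let $A$ satisfy Conditions~\ref{cond:ell} and~\ref{cond:cacc}, and let $u\in H^1(\Omega\cap B_1;\R^m)$ solve \eqref{eq:pde}. There are positive constants $C$, $C_1$, $\delta_*$, depending only on $n,m,\lambda,\Lambda$, with the following properties.
\begin{enumerate}
\item[(a)] For $x\in B_{3/4}$ and $0<\rho\le1/8$,
\begin{equation}\label{eq:avg}
\left(\frac1{|B_\rho|}\int_{\Omega\cap B_\rho(x)}|\D u|^2\right)^{1/2}\le C\sigma(\rho).
\end{equation}
\item[(b)] If $m=1$, then for $x,y\in\Omega\cap B_{1/2}$ with $0<|x-y|<1/4$,
\begin{equation}\label{eq:reg}
\frac{|u(x)-u(y)|}{|x-y|}\le C\sigma(|x-y|).
\end{equation}
\item[(c)] If $\omega_A+\beta\le\delta_*$ on some interval $(0,s_0)$, then \eqref{eq:reg} holds for every $m$, with $C$ depending also on $s_0$.
\end{enumerate}
\end{theorem}

Condition~\ref{cond:ell} is the Legendre-Hadamard condition. Condition~\ref{cond:cacc} is the Caccioppoli inequality, which is automatic for equations, for systems satisfying the Legendre condition, and in the setting of \cite{DJ25}.

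\begin{remark}
Let $\Omega=\{x_n>\gamma(x')\}$ with $\gamma$ Lipschitz. By Lemma~\ref{lem:beta}, $\beta$ may be replaced by $\omega_{\D\gamma}$ in $W$, with constants depending on $\|\D\gamma\|_{L^\infty}$. If $A$ and $\D\gamma$ are of VMO, then (c) applies. We thus obtain the estimate of \cite[Theorem~1.1]{DJ25} with $p=p_0=1$. The quantity $K$, on which the constant in \cite{DJ25} depends, appears here as a term of $\sigma$.
\end{remark}

\begin{remark}
Some hypothesis is needed in (c), since systems with measurable coefficients can have unbounded solutions \cite{DG68}. Part (a) has a version at a single point, Proposition~\ref{prop:growth}. For $H^1$ solutions, that proposition removes the BMO smallness from Nguyen's growth estimate and extends the estimate to $p=1$.
\end{remark}

We turn to the scalar equation
\begin{equation}\label{eq:hom}
\div(A\D u)=0\quad\text{in }\Omega\cap B_1,
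\end{equation}
where $0\in\partial\Omega$ and $A$ need not be symmetric. Set
$$
J(r):=\int_r^1\frac{\omega_A(0,s)+\beta(0,s)}s\,ds.
$$

\begin{theorem}\label{thm:Hopf}
Let $m=1$, let $A$ satisfy Condition~\ref{cond:ell}, and let $u\in H^1(\Omega\cap B_1)$ be a nonnegative solution of \eqref{eq:hom}.
\begin{enumerate}
\item[(a)] If $\Omega=\{x_n>\gamma(x')\}$ with $\gamma(0)=0$ and $|\D\gamma|\le L$, then
$$
\frac{u(te_n)}t\ge c\,u(e_n/2)\,e^{-CJ(t)},\qquad 0<t<1/2,
$$
where $c,C>0$ depend only on $n,\lambda,L$.
\item[(b)] There are $\delta_*,C>0$, depending only on $n,\lambda$, such that the following holds in any open set $\Omega$. If $u>0$ and $\limsup_{s\to0}(\omega_A(0,s)+\beta(0,s))<\delta_*$, then
$$
\liminf_{r\to0}\frac{e^{CJ(r)}}{r^{n+1}}\int_{\Omega\cap B_r}u>0.
$$
\end{enumerate}
\end{theorem}

For example, $\gamma(x')=x_1^2\sin(1/x_1)$ has $\beta(0,s)\le Cs$, although $\D\gamma$ is not of VMO. The capacity in $\beta$ is modeled on the Green energy in the Wiener-type test for minimal thinness \cite{AE96}. For graphs, the $L^1$ distance to a plane in Lemma~\ref{lem:beta} corresponds to the integral test in Burdzy's theorem on harmonic functions; see \cite{Gar91}.

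For the third result let $\Omega=\{x_n>0\}$. If $M$ is an elliptic matrix with symmetric part $S$, put
$$
\cK_M(x):=\frac2{|\partial B_1|}\,\frac{x_n}{S_{nn}\sqrt{\det S}\,(S^{-1}x\cdot x)^{n/2}}.
$$
This is the Poisson kernel of $\div(M\D\,\cdot\,)$ with pole at $0$, divided by $S_{nn}$. Given a family of matrices $M(s)$, $0<s\le1$, define $\Phi(x):=\cK_{M(|x|)}(x)$ and
$$
\cI(r):=\int_{B_1^+\setminus B_r}Ae_n\cdot\D\Phi,\qquad
\cE(r):=\int_r^1\left(\fint_{B_s^+}|A-M(s)|^2+s^2|M'(s)|^2\right)\frac{ds}s.
$$

\begin{theorem}\label{thm:asym}
Let $m=1$ and let $A$ and all $M(s)$ satisfy Condition~\ref{cond:ell}. Suppose $M$ is locally Lipschitz with $s|M'(s)|\le\Lambda'$. If $u\in H^1(B_1^+)$ is a positive solution of \eqref{eq:hom} vanishing on $\{x_n=0\}$, then
\begin{equation}\label{eq:asym}
\left|\log\frac{u(re_n)}{r\,u(e_n/2)}+\cI(r)\right|\le C(1+\cE(r)),\qquad0<r<1/2,
\end{equation}
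where $C=C(n,\lambda,\Lambda')$. The choice $M(s)=\mean{A}_{B_s^+}$ is always allowed, with $\Lambda'=\Lambda'(n,\lambda)$, and then
\begin{equation}\label{eq:E-mean}
\cE(r)\le C+C\int_r^1\frac{\omega_{A,2}(0,s)^2}s\,ds.
\end{equation}
If the last integral stays bounded as $r\to0$, then for this choice of $M$,
$$
\liminf_{r\to0}\frac{u(re_n)}r>0\iff\sup_r\cI(r)<\infty,\qquad
\limsup_{x\to0}\frac{u(x)}{|x|}<\infty\iff\inf_r\cI(r)>-\infty.
$$
\end{theorem}

\begin{remark}
Asymptotic formulas with a linear main term and a quadratic remainder are due to Kozlov and Maz'ya \cite{KM03} and Kozlov \cite{Koz06}. They treat higher order operators whose coefficients stay close to one constant operator, uniformly in \cite{KM03} and in an integral sense in \cite{Koz06}. See \cite{MM11} for interior points. We claim no novelty when $M$ is constant and $A-M$ is small. Theorem~\ref{thm:asym} requires no smallness, and the averages of $A$ may drift without converging. Since $A$ is only measurable, the theorem also applies above any Lipschitz graph after the change of variables $x\mapsto(x',x_n+\gamma(x'))$.
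\end{remark}

The next proposition shows that the exponent $1$ gives the true order of growth in an example where every larger exponent overestimates it and every smaller exponent gives a false bound.

\begin{proposition}\label{prop:sharp}
For each choice of sign there are a continuous elliptic matrix $A$ on $\overline{B_1^+}$ and radii $\rho_k\to0$ such that every $u$ as in Theorem~\ref{thm:asym} satisfies, for large $k$,
$$
\pm\log\frac{u(\rho_ke_n)}{\rho_k}\ge ck,\qquad\text{while}\qquad\int_{\rho_k}^1\frac{\omega_A(s)}s\,ds\le Ck.
$$
Moreover,
$$
\int_0^1\frac{\omega_{A,p}(s)}s\,ds<\infty\quad(0<p<1),\qquad
\int_{\rho_{k+1}}^1\frac{\omega_{A,p}(s)}s\,ds\ge c\,2^{k^2(1-1/p)}\quad(p>1).
$$
\end{proposition}

The main step in the proofs is Lemma~\ref{lem:approx}, which approximates $u$ in $L^1$ by a solution of a constant coefficient problem in a half-space. If $\e$ is the $L^1$ size of the perturbation, a first approximation has error $\e^{1/2}$ in $H^1$. In the interior this is Nguyen's harmonic replacement lemma \cite{Ngu22}, whose duality argument we follow. We then use duality a second time and pair this error with the perturbation, which has size $\e^{1/2}$ in $L^2$. The resulting error is $\e$. A similar gain by duality occurs in the theory of inclusions of small volume \cite{CV03}.

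\subsection{Structure of the paper}
Section~\ref{sec:prel} contains the definitions, the conditions on the coefficients, and auxiliary estimates. Theorems~\ref{thm:reg}, \ref{thm:Hopf}, and~\ref{thm:asym} are proved in Sections~\ref{sec:reg}, \ref{sec:Hopf}, and~\ref{sec:asym}. The examples are in Section~\ref{sec:ex}.

\section{Preliminaries}\label{sec:prel}

We write $x=(x',x_n)$, $B_r=B_r(0)$, and $B_r^+=B_r\cap\{x_n>0\}$. Balls in $\R^{n-1}$ are denoted by $B_r'$. The mean of $F$ over $E$ is $\mean{F}_E=\fint_EF$, and $a\asymp b$ means $cb\le a\le Cb$.

A function $z\in H^1(B)$ on a ball $B$ \emph{vanishes outside} $\Omega$ if $\zeta z\in H_0^1(\Omega\cap B)$ for all $\zeta\in C_c^\infty(B)$. Equivalently, $z=0$ quasi-everywhere on $B\setminus\Omega$; see \cite[Chapter~4]{HKM}. In that case $\D z=0$ a.e.\ on $B\setminus\Omega$. The boundary condition in \eqref{eq:pde} means that $u-g$, extended by zero, is such a function. Right-hand sides are also extended by zero outside $\Omega$.

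\begin{definition}
For $0<p<\infty$ and a bounded function $F$ on $\Omega\cap B_1$, let
$$
\omega_{F,p}(x,r):=\inf_{\bar F}\left(\frac1{|B_r|}\int_{\Omega\cap B_1\cap B_r(x)}|F-\bar F|^p\right)^{1/p},\qquad
\omega_{F,p}(r):=\sup_{x\in\overline\Omega\cap B_1}\omega_{F,p}(x,r),
$$
where $\bar F$ ranges over constants. We omit $p$ when $p=1$. The oscillation $\omega_{\D\gamma}$ is defined in the same way with balls in $\R^{n-1}$.
\end{definition}

For $p\ge1$ the mean of $F$ realizes the infimum up to a factor $2$, and $\omega_{F,p}(r)$ is at most the quantity so denoted in \cite{DJ25}.

\begin{definition}
Let $x\in\partial\Omega$. For a half-space $P=\{y:(y-x)\cdot\nu>0\}$, $|\nu|=1$, put $d_P(y):=((y-x)\cdot\nu)_+$. A pair $(P,\psi)$ is \emph{admissible} in $B_r(x)$ if $\psi\in H^1(B_r(x))$, $0\le\psi\le d_P$, and $d_P-\psi$ vanishes outside $\Omega$. Its \emph{cost} is
$$
\frac1{|B_r|}\left(|(\Omega\setminus P)\cap B_r(x)|+\int_{B_r(x)}|\D\psi|^2\right).
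$$
Let $\beta(x,r)$ be the infimum of the costs, and let $\beta(r):=\sup_{x\in\partial\Omega\cap B_{7/8}}\beta(x,r)$, with $\sup\emptyset=0$.
\end{definition}

The choice $\psi=d_P$ shows that $\beta\le1$. Directly from the definitions,
\begin{equation}\label{eq:mono}
r^n\omega_F(x,r)\ \text{ and }\ r^n\beta(x,r)\ \text{ are nondecreasing in }r.
\end{equation}
Since $|\D\psi|=1$ a.e.\ on $P\setminus\Omega$, the cost is at least $|(\Omega\triangle P)\cap B_r(x)|/|B_r|$. Hence, if two pairs have costs $\e$ in $B_r(x)$ and $\e'$ in $B_{\theta r}(x)$, $\theta\le1$, their normals satisfy
\begin{equation}\label{eq:angle}
|\nu-\nu'|\le C(n)(\theta^{-n}\e+\e').
\end{equation}

\begin{lemma}\label{lem:beta}
Let $\Omega=\{x_n>\gamma(x')\}$ with $|\D\gamma|\le L$, and let $x\in\partial\Omega$. Then, with $C=C(n,L)$,
$$
\beta(x,r)\le\frac Cr\inf_{|a|\le L}\fint_{B_r'(x')}|\gamma(y')-\gamma(x')-a\cdot(y'-x')|\,dy'\le\frac Cr\int_0^{2r}\omega_{\D\gamma}(x',s)\,ds.
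$$
Consequently $\int_\rho^R\beta(x,s)\frac{ds}s\le C+C\int_\rho^R\omega_{\D\gamma}(x',s)\frac{ds}s$, and the same holds for the suprema over $x$.
\end{lemma}

\begin{proof}
Take $x=0$ and put $t=y_n-a\cdot y'$, $h=\gamma(y')-a\cdot y'$, $P=\{t>0\}$, and $\psi=(1+|a|^2)^{-1/2}(\min\{t,2h-t\})_+$. This pair is admissible, $|\D\psi|\le C\mathbf 1_{\{0<t<2h\}}$, and $\Omega\setminus P=\{h<t\le0\}$. The first inequality follows. For $a=\mean{\D\gamma}_{B_r'}$, integration along rays and telescoping over dyadic balls give
$$
\frac1r\fint_{B_r'}|h|\le\int_0^1\fint_{B'_{\tau r}}|\D\gamma-a|\,d\tau\le C\int_0^1\int_{\tau r}^{2r}\omega_{\D\gamma}(0,s)\frac{ds}s\,d\tau.
$$
The remaining assertions follow from Fubini's theorem and $\omega_{\D\gamma}\le L$.
\end{proof}

The same $\psi$ with $h$ constant shows that $\beta(x,r)\le C\delta$ if $\Omega$ is $\delta$-Reifenberg flat in $B_r(x)$.

We regard $A(x)$ as a linear map on $\R^{m\times n}$, measurable in $x$.

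\begin{condition}[Ellipticity]\label{cond:ell}
For some $\lambda>0$ and a.e.\ $x\in\Omega\cap B_1$, $A(x)$ belongs to the convex set $\cA$ of maps $\bar A$ with
$$
|\bar A|\le1/\lambda,\qquad\bar A(\eta\otimes\xi)\cdot(\eta\otimes\xi)\ge\lambda|\eta|^2|\xi|^2\quad(\eta\in\R^m,\ \xi\in\R^n).
$$
\end{condition}

\begin{condition}[Caccioppoli inequality]\label{cond:cacc}
There is $\Lambda>0$ with the following property. If $B_{2r}(x)\subset B_1$, $F\in L^2$, and $z\in H^1(B_{2r}(x))$ vanishes outside $\Omega$ and solves $\div(A\D z)=\div F$ in $\Omega\cap B_{2r}(x)$, then
$$
\|\D z\|_{L^2(B_r(x))}\le\Lambda\left(r^{-1}\|z\|_{L^2(B_{2r}(x))}+\|F\|_{L^2(B_{2r}(x))}\right).
$$
\end{condition}

If $A\Xi\cdot\Xi\ge\lambda|\Xi|^2$ for all $\Xi\in\R^{m\times n}$, as is the case when $m=1$, Condition~\ref{cond:cacc} follows by testing with $\zeta^2z$. In the setting of \cite{DJ25} it is the local form of the $W^{1,2}$ estimate for Legendre-Hadamard systems with VMO coefficients \cite{DK11}, applied after flattening the boundary. There $\Lambda$ depends on the VMO moduli. Both conditions are preserved when a ball in $B_1$ is rescaled to $B_1$.

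\begin{lemma}\label{lem:cacc}
For $z$ and $F$ as in Condition~\ref{cond:cacc},
$$
\left(\fint_{B_r(x)}|\D z|^2+\frac{|z|^2}{r^2}\right)^{1/2}\le\frac Cr\fint_{B_{2r}(x)}|z|+C\left(\fint_{B_{2r}(x)}|F|^2\right)^{1/2}.
$$
\end{lemma}

\begin{proof}
Scale to $r=1$ and $x=0$. For $1\le s<t\le2$, a covering argument gives $\|\D z\|_{L^2(B_s)}\le C(t-s)^{-1}\|z\|_{L^2(B_t)}+C\|F\|_{L^2(B_2)}$. Insert the interpolation inequality $\|z\|_{L^2(B_t)}\le\eta\|\D z\|_{L^2(B_t)}+C\eta^{-n/2}\|z\|_{L^1(B_t)}$ with $\eta=c(t-s)$. The usual iteration over radii absorbs the gradient term.
\end{proof}

Let $\bar A\in\cA$, and let $P$ be either $\R^n$ or a half-space with $0\in\partial P$. A \emph{model solution} in $B_r$ is a function $v\in H^1(B_r)$ that vanishes outside $P$ and solves $\div(\bar A\D v)=0$ in $P\cap B_r$. We use two classical facts about constant coefficients \cite{ADN64}. First,
\begin{equation}\label{eq:model}
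\|v\|_{C^2(\overline P\cap B_s)}\le C(s,r)\|v\|_{L^1(B_r)},\qquad s<r.
\end{equation}
Second, in a smooth bounded domain $\cD$ the Dirichlet problem is uniquely solvable, and
\begin{equation}\label{eq:dual}
\phi\in H^1_0(\cD),\quad-\div(\bar A^T\D\phi)=h\quad\Longrightarrow\quad\|\D\phi\|_{L^\infty}\le C(\cD)\|h\|_{L^\infty}.
\end{equation}
The constants are uniform over $\cA$.

For $m=1$ we use the De Giorgi-Moser theory \cite[Chapter~8]{GT}: the maximum principle, the Harnack inequality, the boundary H\"older estimate, and the bound
\begin{equation}\label{eq:sup}
\sup_{B_r(x)}|z|\le C_q\left(\fint_{B_{2r}(x)}|z|^q\right)^{1/q}+C_q\,r\|F\|_{L^\infty},\qquad q>0,
\end{equation}
for $z$ as in Condition~\ref{cond:cacc}. The bound \eqref{eq:sup} requires no regularity of $\Omega$.

\section{Proofs of main theorems}

\subsection{Proof of Theorem~\ref{thm:reg}}\label{sec:reg}
In this subsection both conditions are in force, and constants depend only on $n,m,\lambda,\Lambda$ unless indicated. Put $\kappa:=1/32$.

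\begin{lemma}\label{lem:approx}
Suppose either that $0\in\partial\Omega$ and $(P,\psi)$ is admissible in $B_1$, or that $B_1\subset\Omega$, $P=\R^n$, and $\psi=0$. Let $\bar A\in\cA$ and
$$
\e:=\int_{\Omega\cap B_1}|A-\bar A|+|(\Omega\setminus P)\cap B_1|+\int_{B_1}|\D\psi|^2.
$$
Let $u\in H^1(B_1)$ vanish outside $\Omega$ and solve $\div(A\D u)=\div f$ in $\Omega\cap B_1$. Then there is a model solution $v$ in $B_\kappa$ with
\begin{equation}\label{eq:approx}
\|u-v\|_{L^1(B_\kappa)}\le C\left(\e\|u\|_{L^1(B_1)}+\|f\|_{L^1(B_1)}+\e^{1/2}\|f\|_{L^2(B_1)}\right).
\end{equation}
\end{lemma}

\begin{proof}
If $\e>1$, take $v=0$. Assume $\e\le1$. In the boundary case, let $w^*$ be the composition of a function $w$ with the reflection in $\partial P$, and put
$$
G:=|\D\psi|+\psi/d_P,\qquad Tw:=(\psi/d_P)\,w\quad\text{in }P,
$$
both extended by zero. In the interior case put $w^*=G=Tw=0$. Let $\mu:=|A-\bar A|\mathbf 1_\Omega+\mathbf 1_{\Omega\setminus P}$. Since $\mu$ is bounded, Hardy's inequality on segments normal to $\partial P$ gives
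\begin{equation}\label{eq:muG}
\int_{B_1}\left(\mu+\mu^2+\mu G+G^2\right)\le C\e.
\end{equation}
If $w$ is Lipschitz in a ball centered at $0$ and vanishes outside $P$, then in that ball
\begin{equation}\label{eq:T}
|Tw|\le|w|,\qquad|Tw|+|\D Tw|\le C\|\D w\|_{L^\infty}G,\qquad w-Tw\text{ vanishes outside }\Omega.
\end{equation}
Set
$$
N:=\|u\|_{L^1(B_1)}+\|f\|_{L^2(B_1)},\qquad\delta:=\e^{1/2}\|u\|_{L^1(B_1)}+\|f\|_{L^2(B_1)}.
$$
Then $\e^{1/2}N\le\delta\le N$, and $\|u\|_{H^1(B_{1/2})}\le CN$ by Lemma~\ref{lem:cacc}.

\medskip\noindent\emph{Step 1: a duality estimate.}
For $R\in\{1/2,1/16\}$ fix a smooth domain $\cD_R$ with $P\cap B_{R/2}\subset\cD_R\subset P\cap B_R$. Let $v_R$ solve $\div(\bar A\D v_R)=0$ in $\cD_R$ with $u-u^*-v_R\in H_0^1(\cD_R)$. Since $u-u^*$ has zero trace on $\partial P$, the zero extension of $v_R$ is a model solution in $B_{R/2}$.

Given $|h|\le1$, let $\phi$ be as in \eqref{eq:dual} in $\cD_R$, extended by zero. Then
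$$
\int_{\cD_R}(u-u^*-v_R)\cdot h=\int_{\cD_R}\bar A\D(u-u^*)\cdot\D\phi.
$$
By \eqref{eq:T}, $\phi-T\phi\in H^1_0(\Omega\cap B_1)$ and $T\phi\in H^1_0(\cD_R)$. Therefore, for any $V\in H^1(B_R)$ with $\div(\bar A\D V)=0$ in $\cD_R$,
$$
\int\bar A\D u\cdot\D\phi=\int_\Omega\left((\bar A-A)\D u+f\right)\cdot\D(\phi-T\phi)+\int\bar A\D(u-V)\cdot\D T\phi.
$$
As $u$ vanishes outside $\Omega$, the norms $\|u^*\|_{W^{1,1}(\cD_R)}$ and $\|u\|_{L^1(B_R\setminus P)}$ are bounded by $\int_{B_R}\mu(|u|+|\D u|)$. Taking the supremum over $h$, we obtain
\begin{equation}\label{eq:star}
\|u-v_R\|_{L^1(B_{R/2})}\le C\int_{B_R}\Big((1+G)\big(\mu|u|+\mu|\D u|+|f|\big)+G|\D(u-V)|\Big).
\end{equation}

\medskip\noindent\emph{Step 2: the first approximation.}
Let $w:=v_{1/2}$. By \eqref{eq:star} with $V=0$, the Cauchy-Schwarz inequality, \eqref{eq:muG}, and \eqref{eq:model},
\begin{equation}\label{eq:first}
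\|u-w\|_{L^1(B_{1/4})}\le C\delta,\qquad\|w\|_{W^{1,\infty}(B_{1/8})}\le CN.
\end{equation}
By \eqref{eq:T}, $\|Tw\|_{H^1(B_{1/8})}\le C\delta$, and $z:=u-w+Tw$ vanishes outside $\Omega$ in $B_{1/8}$. Let $\phi\in H_0^1(\Omega\cap B_{1/8})$. Since $\phi-\phi^*$ is a test function for the equation of $w$ in $P\cap B_{1/8}$,
\begin{equation}\label{eq:refl}
\left|\int_P\bar A\D w\cdot\D\phi\right|=\left|\int_P\bar A\D w\cdot\D\phi^*\right|\le C\|\D w\|_{L^\infty(B_{1/8})}\int_{\Omega\setminus P}|\D\phi|.
\end{equation}
It follows that
$$
\int_\Omega A\D z\cdot\D\phi=\int_\Omega\left(f+(\bar A-A)\D w+A\D Tw\right)\cdot\D\phi-\int_P\bar A\D w\cdot\D\phi
$$
is at most $C\delta\|\D\phi\|_{L^2}$ in absolute value. By the Riesz representation theorem, $\div(A\D z)=\div F$ in $\Omega\cap B_{1/8}$ for some $F$ with $\|F\|_{L^2}\le C\delta$. Lemma~\ref{lem:cacc} and \eqref{eq:first} give $\|z\|_{H^1(B_{1/16})}\le C\delta$. Hence
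\begin{equation}\label{eq:H1}
\|u-w\|_{H^1(B_{1/16})}\le C\delta.
\end{equation}

\medskip\noindent\emph{Step 3: the second approximation.}
Let $v:=v_{1/16}$ and use \eqref{eq:star} with $V=w$. In $B_{1/16}$ we have $|u|+|\D u|\le CN+|u-w|+|\D(u-w)|$. By \eqref{eq:muG} and \eqref{eq:H1},
\begin{align*}
\|u-v\|_{L^1(B_\kappa)}&\le CN\int_{B_1}\mu(1+G)+C\|\mu+G\|_{L^2}\left(\|u-w\|_{H^1(B_{1/16})}+\|f\|_{L^2}\right)+C\|f\|_{L^1}\\
&\le C\left(\e^{1/2}\delta+\|f\|_{L^1}\right).
\end{align*}
This is \eqref{eq:approx}.
\end{proof}

We now iterate the lemma. Let $B_R(x_0)\subset B_1$, and suppose that either $x_0\in\partial\Omega$ (the boundary case) or $B_R(x_0)\subset\Omega$ (the interior case, in which we set $\beta(x_0,\cdot):=0$). Let $u\in H^1(B_R(x_0))$ vanish outside $\Omega$ and solve $\div(A\D u)=\div f$ in $\Omega\cap B_R(x_0)$, with $|f|\le K$. For $0<\theta\le\kappa/2$ put
$$
r_k:=\theta^kR,\qquad\|w\|_k:=\frac1{r_k}\fint_{B_{r_k}(x_0)}|w|,\qquad\e_k:=\omega_A(x_0,r_k)+\beta(x_0,r_k)+r_k.
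$$
By \eqref{eq:mono},
\begin{equation}\label{eq:sum-int}
\e_{k+1}\le C_\theta\e_k,\qquad\e_{k+1}\le r_{k+1}+C_\theta\int_{r_{k+1}}^{r_k}\frac{\omega_A(x_0,s)+\beta(x_0,s)}s\,ds,
\end{equation}
and $\omega_f(x_0,r_{k+1})\le C_\theta\int_{r_{k+1}}^{r_k}\omega_f(x_0,s)\frac{ds}s$.

In the boundary case choose a pair $(P_k,\psi_k)$ of cost at most $\e_k$ in $B_{r_k}(x_0)$, and consider functions $\ell_k=q_kd_{P_k}$ with $q_k\in\R^m$. In the interior case $\ell_k$ is an affine function with gradient $q_k$. In both cases put
$$
E_k:=\|u-\ell_k\|_k,\qquad N_k:=\|u-\ell_k(x_0)\|_k,\qquad\tau_k:=\e_k(N_k+K)+\omega_f(x_0,r_k).
$$
Note that $N_k\le|q_k|+E_k$.

\begin{lemma}\label{lem:iter}
For any $\ell_0$ one can choose $\ell_1,\ell_2,\dots$ so that
\begin{equation}\label{eq:iter}
|q_{k+1}-q_k|\le C_0(E_k+\tau_k),\qquad E_{k+1}\le C_0\theta\min\{E_k,N_k\}+C_\theta\tau_k,
\end{equation}
where $C_0\ge1$ does not depend on $\theta$.
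\end{lemma}

\begin{proof}
Rescale $B_{r_k}(x_0)$ to $B_1$, keeping gradients unchanged. Let $\bar A$ and $\bar f$ be the means over $\Omega\cap B_1$. Apply Lemma~\ref{lem:approx} to $u-\ell_k(0)$ with right-hand side $F=(f-\bar f)\mathbf 1_\Omega$. Since $|F|\le2K$, we have $\e^{1/2}\|F\|_{L^2}\le\e K+\|F\|_{L^1}$. We obtain a model solution $v_k$ with
\begin{equation}\label{eq:vk}
\|u-v_k\|_{L^1(B_\kappa)}\le C\tau_k.
\end{equation}
Let $\tilde\ell$ be the first order Taylor polynomial of $v_k$ at $0$. In the boundary case we extend it by zero outside $P_k$, so that $\tilde\ell=q_{k+1}d_{P_k}$, where $q_{k+1}$ is the normal derivative of $v_k$ at $0$. In the interior case put $\ell_{k+1}:=\tilde\ell$.

Apply \eqref{eq:model} to the model solutions $v_k-\ell_k$ and $v_k-\ell_k(0)$. This gives the first inequality in \eqref{eq:iter}, the bound $|q_{k+1}|\le C(N_k+K)$, and
$$
|v_k-\tilde\ell|\le C|x|^2\left(\min\{E_k,N_k\}+\tau_k\right)\quad\text{in }B_{\kappa/2}.
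$$
With \eqref{eq:vk}, we get the second inequality in \eqref{eq:iter} for $\|u-\tilde\ell\|_{k+1}$. Finally, in the boundary case \eqref{eq:angle} and \eqref{eq:sum-int} yield $\|\tilde\ell-\ell_{k+1}\|_{k+1}\le C_\theta\e_k|q_{k+1}|\le C_\theta\tau_k$.
\end{proof}

\begin{proposition}\label{prop:growth}
In the setting above, let $N(r):=r^{-1}\fint_{B_r(x_0)}|u|$ in the boundary case, and $N(r):=r^{-1}\inf_{a\in\R^m}\fint_{B_r(x_0)}|u-a|$ in the interior case. Then for $0<r\le R$,
$$
N(r)+\left(\fint_{B_{r/2}(x_0)}|\D u|^2\right)^{1/2}\le C(N(R)+K)W_{x_0}(r,R)+C\int_r^R\frac{\omega_f(x_0,s)}sW_{x_0}(r,s)\,ds,
$$
where $W_{x_0}(r,s):=\exp\big(C_1\int_r^s(\omega_A(x_0,t)+\beta(x_0,t))\frac{dt}t\big)$ and $C_1\ge1$.
\end{proposition}

\begin{proof}
Fix $\theta$ with $C_0\theta\le1/2$. Choose $\ell_0$ with $q_0=0$ and $E_0=N(R)$. By \eqref{eq:iter}, the quantity $Y_k:=|q_k|+2C_0E_k+K$ satisfies
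$$
Y_{k+1}\le Y_k+C\tau_k\le(1+C\e_k)Y_k+C\omega_f(x_0,r_k).
$$
Therefore
$$
Y_k\le Y_0\exp\Big(C\sum_{j<k}\e_j\Big)+C\sum_{j<k}\omega_f(x_0,r_j)\exp\Big(C\sum_{j<i<k}\e_i\Big).
$$
For $r_{k+1}<r\le r_k$ we have $N(r)+K\le CY_k$. We convert the sums into integrals by \eqref{eq:sum-int}, using $\e_0\le C$ and $\omega_f(x_0,R)\le K$ for the terms with $j=0$. The gradient bound follows from Lemma~\ref{lem:cacc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
The function $u-g$ solves the system with right-hand side $f-A\D g$, and
$$
\omega_{f-A\D g}\le\omega_f+C\omega_{\D g}+CK\omega_A,\qquad\int_\rho^1\frac{\omega_A(s)}sW(\rho,s)\,ds\le W(\rho,1).
$$
Since also $\sigma\ge K$, we may assume $g=0$ and extend $u$ by zero. The function $\sigma$ is nonincreasing and satisfies
\begin{equation}\label{eq:semigroup}
\sigma(\rho)=W(\rho,d)\sigma(d)+\int_\rho^d\frac{\omega_f(s)}sW(\rho,s)\,ds,\qquad\rho\le d\le1.
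\end{equation}
In particular $\sigma(\rho/2)\le C\sigma(\rho)$. Proposition~\ref{prop:growth} with $R=1/8$ gives
\begin{equation}\label{eq:bdry}
\frac1r\fint_{B_r(\bar x)}|u|+\left(\fint_{B_{r/2}(\bar x)}|\D u|^2\right)^{1/2}\le C\sigma(r),\qquad\bar x\in\partial\Omega\cap B_{7/8},\quad r\le\frac18.
\end{equation}

(a) By Lemma~\ref{lem:cacc} we may assume $\rho<1/100$. Let $d=\dist(x,\partial\Omega)$, and let $\bar x$ be a nearest boundary point if $d<1/16$. If $d\le2\rho$, use \eqref{eq:bdry} with $r=6\rho$. If $d>2\rho$ and $x\notin\Omega$, then $u=0$ in $B_\rho(x)$. So let $x\in\Omega$ and $d>2\rho$. If $d\ge1/16$, use the interior case of Proposition~\ref{prop:growth} with $R=1/16$. If $d<1/16$, then \eqref{eq:bdry} with $r=2d$ gives $d^{-1}\fint_{B_d(x)}|u|\le C\sigma(d)$. The interior case with $R=d$, together with \eqref{eq:semigroup}, yields \eqref{eq:avg}.

(b) Let $\rho=|x-y|$. By \eqref{eq:sup} we may assume $\rho<1/100$. If $B_{4\rho}(x)\subset\Omega$, apply \eqref{eq:sup} to $u-\mean{u}_{B_{4\rho}(x)}$, and use the Poincar\'e inequality and (a). Otherwise $x,y\in B_{6\rho}(\bar x)$ for some $\bar x\in\partial\Omega\cap B_{7/8}$. Then \eqref{eq:sup} and \eqref{eq:bdry} give $|u(x)|+|u(y)|\le C\rho\sigma(\rho)$.

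(c) Take $\delta_*=1/(2C_1)$. Then $W(s,t)\le C(t/s)^{1/2}$ for $s\le t\le1$, with $C$ depending also on $s_0$. By \eqref{eq:semigroup} and $\omega_f\le K\le\sigma$, we have $\sigma(s)\le C(\rho/s)^{1/2}\sigma(\rho)$ for $s\le\rho$. For Lebesgue points $x,y\in B_{1/2}$ with $\rho=|x-y|<1/4$, part (a) and the Poincar\'e inequality on dyadic balls give
$$
|u(x)-u(y)|\le C\sum_{j\ge0}2^{-j}\rho\,\sigma(2^{-j}\rho)\le C\rho\sigma(\rho).
$$
Thus $u$ has a continuous representative, and it satisfies \eqref{eq:reg}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Hopf}}\label{sec:Hopf}
From now on $m=1$, $f=0$, $K=0$, and $x_0=0\in\partial\Omega$. Thus $N_k=\|u\|_k$ and $\tau_k=\e_kN_k$. With $a_n:=\fint_{B_1}(x_n)_+$, we have
\begin{equation}\label{eq:mean}
\left|\frac1{r_k}\fint_{B_{r_k}}u-a_nq_k\right|\le E_k.
\end{equation}
For positive solutions the relative excess $E_k/N_k$ decays without any smallness assumption. This idea appears, for the $L^2$-mean oscillation in a half-space, in the work of David, Li, and Mayboroda \cite{DLM22}.

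\begin{lemma}\label{lem:pos}
Let $\Omega$ be as in Theorem~\ref{thm:Hopf}(a). Let $0\le u\in H^1(B_{1/4})$ vanish outside $\Omega$ and solve $\div(A\D u)=0$ in $\Omega\cap B_{1/4}$, with $u(e_n/8)>0$. There are $R$ and $\theta$ such that
\begin{equation}\label{eq:Carleson}
\sup_{B_r}u\asymp\fint_{B_r}u\asymp u(re_n)\asymp u(re_n/2),\qquad0<r\le R,
\end{equation}
and such that, for $\ell_0=0$, the ratios $\xi_k:=E_k/N_k$ satisfy
\begin{equation}\label{eq:rel}
\xi_{k+1}\le\tfrac12\xi_k+C\e_k,\qquad|\log(N_k/N_0)|\le C+CJ(r_k).
\end{equation}
Here $R$, $\theta$, and the constants depend only on $n,\lambda,L$.
\end{lemma}

\begin{proof}
Estimate \eqref{eq:Carleson} is the Carleson estimate \cite{CFMS81} combined with the Harnack inequality. We recall a proof that does not use symmetry. For $r\le R(L)$, Harnack chains give $u(x)\le C(r/\dist(x,\partial\Omega))^\alpha u(re_n)$ in $\Omega\cap B_{2r}$, for some $\alpha>0$. Then \eqref{eq:sup} with $q=1/(2\alpha)$ gives $\sup_{B_r}u\le Cu(re_n)$.

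We claim that there are $c_1,\e_*>0$, independent of $\theta$, such that
\begin{equation}\label{eq:qpos}
\e_k\le\e_*\quad\Longrightarrow\quad q_{k+1}\ge c_1N_k.
\end{equation}
Normalize $r_k=N_k=1$ and rotate $P_k$ to $\{x_n>0\}$. By \eqref{eq:vk} and \eqref{eq:Carleson},
$$
\|v_k\|_{L^1(B_\kappa)}\le C,\qquad\|(v_k)_-\|_{L^1(B_\kappa)}\le C\e_k,\qquad\int_{B_{\kappa/2}}v_k\ge c-C\e_k.
$$
If the claim failed, then by \eqref{eq:model} a sequence of such functions would converge locally in $C^1$, up to the flat boundary, to a function $v\ge0$ with $v\not\equiv0$ and $\partial_nv(0)\le0$. This limit solves a constant coefficient equation in $B_\kappa^+$ and vanishes on $\{x_n=0\}$. That contradicts the classical Hopf-Oleinik lemma.

Choose $\theta$ with $C_0\theta\le a_nc_1/4$, and then decrease $\e_*$ so that $C_\theta\e_*\le a_nc_1/4$. If $\e_k\le\e_*$, then \eqref{eq:iter} gives $E_{k+1}\le a_nc_1N_k/2$. By \eqref{eq:mean} and \eqref{eq:qpos}, $N_{k+1}\ge a_nc_1N_k/2$. Dividing the second inequality in \eqref{eq:iter} by $N_{k+1}$, we get the first inequality in \eqref{eq:rel}. If $\e_k>\e_*$, we use $E_{k+1}\le CN_k$ and $N_{k+1}\asymp N_k$ to get $\xi_{k+1}\le C\le C\e_k/\e_*$.

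Since $\xi_0=1$, it follows that $\sum_{j<k}\xi_j\le2+C\sum_{j<k}\e_j$. Also, by \eqref{eq:mean} and \eqref{eq:iter},
$$
|N_{j+1}-N_j|\le E_j+E_{j+1}+a_n|q_{j+1}-q_j|\le C(\xi_j+\e_j)N_j.
$$
As $N_{j+1}\asymp N_j$, this gives $|\log(N_{j+1}/N_j)|\le C(\xi_j+\e_j)$. Summing over $j<k$ and using \eqref{eq:sum-int} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Hopf}]
(a) Let $B^*$ be the ball of radius $1/(16(1+L))$ about $e_n/2$. Let $\bar u\in H_0^1(\Omega\cap B_1)$ equal $1$ on $B^*$ and solve the equation in $(\Omega\cap B_1)\setminus\overline{B^*}$. The Harnack inequality and the maximum principle give $u\ge c\,u(e_n/2)\,\bar u\ge0$. The H\"older estimate at $\partial B^*$ and a Harnack chain give $\bar u(Re_n)\ge c$. Lemma~\ref{lem:pos} applied to $\bar u$ proves the assertion for $t\le R$. For $t>R$ it follows from the Harnack inequality.

(b) Fix $\theta$ with $C_0\theta\le1/2$. Choose $R<1/2$ so that $\omega_A(0,s)+\beta(0,s)+s\le\delta_*$ for $s\le2R$.

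\medskip\noindent\emph{Step 1: a comparison solution.}
Let $(P,\psi)$ have cost at most $\delta_*$ in $B_{2R}$. Since $d_P-\psi$ vanishes outside $\Omega$, we can approximate it in $H^1(B_R)$ by a function $\phi\in C_c^\infty(\Omega\cap B_{2R})$. With Hardy's inequality, we arrange that
$$
\fint_{B_R}\left(|\D(\phi-d_P)|^2+R^{-2}|\phi-d_P|^2\right)\le C\delta_*.
$$
Let $\bar u$ solve the equation in $\Omega\cap B_R$ with $z:=\bar u-\phi\in H_0^1(\Omega\cap B_R)$. For $\bar A=\mean{A}_{\Omega\cap B_R}$,
$$
\lambda\int|\D z|^2\le-\int_\Omega\left(A\D(\phi-d_P)+(A-\bar A)\D d_P\right)\cdot\D z-\int_P\bar A\D d_P\cdot\D z.
$$
We estimate the last term as in \eqref{eq:refl} and obtain $\fint_{B_R}|\D z|^2\le C\delta_*$. Hence $R^{-1}\fint_{B_R}|\bar u-d_P|\le C\delta_*^{1/2}$. Since $u$ is positive and continuous on the support of $\phi$, we have $u\ge c_u\phi$ for some $c_u>0$. By the maximum principle, $u\ge c_u\bar u$ in $\Omega\cap B_R$.

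\medskip\noindent\emph{Step 2: iteration.}
Apply Lemma~\ref{lem:iter} to $\bar u$ with $q_0=1$. By Step~1 and \eqref{eq:angle}, $E_0\le C\delta_*^{1/2}$. Suppose $q_k>0$ and $\chi_k:=E_k/q_k\le1/(8C_0)$. Then $N_k\le2q_k$, and for small $\delta_*$, \eqref{eq:iter} gives
$$
\left|\frac{q_{k+1}}{q_k}-1\right|\le C_0\chi_k+2C_0\e_k\le\frac14,\qquad\chi_{k+1}\le\frac23\chi_k+C\e_k.
$$
If $\delta_*$ is small enough, induction shows that these inequalities hold for all $k$ and that $\chi_k\le C\delta_*^{1/2}\le a_n/2$. Summing, we find
$$
\log q_k\ge-C\sum_{j<k}(\chi_j+\e_j)\ge-C-CJ(r_k).
$$
By \eqref{eq:mean}, $\fint_{B_{r_k}}\bar u\ge a_nq_kr_k/2$. This proves the assertion along the radii $r_k$. The other radii follow because $u>0$ and $J(r_{k+1})\le J(r_k)+C$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:asym}}\label{sec:asym}
We follow the slope of $u$ from one scale to the next through a flux that is conserved when the coefficients are constant. Constants now depend only on $n,\lambda,\Lambda'$.

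\begin{proof}[Proof of Theorem~\ref{thm:asym}]
We use the notation of Lemma~\ref{lem:pos}, with $P_k=\Omega$ and $\psi_k=0$. All volume integrals are over subsets of $\{x_n>0\}$.

\medskip\noindent\emph{Step 1: the excess.}
For $k\ge1$ put $M_k:=M(r_k)$, and define $\delta_k,h_k>0$ by
$$
\delta_k^2:=r_k^2+\cE(r_{k+2})-\cE(r_{k-1}),\qquad h_k:=\xi_k+\delta_k.
$$
By the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:delta}
\sup_{r_{k+2}\le s\le r_{k-1}}|M(s)-M_k|+\left(\fint_{B_{r_k}^+}|A-M_k|^2\right)^{1/2}\le C\delta_k.
\end{equation}
In particular $\e_k\le C\delta_k\le C$. So \eqref{eq:rel} gives $h_k\le C$ and
\begin{equation}\label{eq:sumh}
\sum_{j=1}^kh_j^2\le C(1+\cE(r_k)).
\end{equation}
By \eqref{eq:mean}, $|q_k|\le CN_k$. The function $w_k:=u-q_kx_n$ solves $\div(A\D w_k)=-q_k\div((A-M_k)e_n)$. Hence Lemma~\ref{lem:cacc} yields
\begin{equation}\label{eq:wk}
\left(\fint_{B^+_{r_k/2}}|\D w_k|^2+r_k^{-2}|w_k|^2\right)^{1/2}\le Ch_kN_k.
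\end{equation}

\medskip\noindent\emph{Step 2: the flux.}
Fix $\zeta\in C_c^\infty(B_{1/2})$ with $\zeta=1$ on $B_{1/4}$. Put $\zeta_k:=\zeta(\cdot/r_k)$ and $\eta_k:=\zeta_k-\zeta_{k+1}$. For a constant matrix $M\in\cA$ define
$$
Q_{M,k}[w]:=\int\left(wM^T\D\cK_M-\cK_MM\D w\right)\cdot\D\zeta_k.
$$
We claim that
\begin{equation}\label{eq:flux}
Q_{M,k}[x_n]=1,\qquad Q_{M,k}[u]-Q_{M,k+1}[u]=\int(A-M)\D u\cdot\D(\eta_k\cK_M).
\end{equation}
The field $x_nM^T\D\cK_M-\cK_MMe_n$ is divergence free. We integrate by parts over $\{x_n>t\}$, rescale, and let $t\to0$. This gives
$$
Q_{M,k}[x_n]=\int_{\R^{n-1}}\left(M_{nn}\cK_M-Me_n\cdot\D\cK_M\right)(y',1)\,dy'.
$$
Since $\int\cK_M(y',t)\,dy'=1/M_{nn}$ for all $t>0$, the first term contributes $1$, and $\partial_n\cK_M$ has integral zero. The tangential derivatives also have integral zero. This proves the first identity. Next, testing the equation $\div(M^T\D\cK_M)=0$ with $\eta_ku$ shows that
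$$
Q_{M,k}[u]-Q_{M,k+1}[u]=-\int M\D u\cdot\D(\eta_k\cK_M).
$$
Testing \eqref{eq:hom} with $\eta_k\cK_M$ now gives the second identity.

\medskip\noindent\emph{Step 3: one scale.}
Let $Q_k:=Q_{M_k,k}[u]$. By \eqref{eq:flux}, \eqref{eq:wk}, and \eqref{eq:mean},
\begin{equation}\label{eq:Qk}
Q_k=q_k+O(h_kN_k)=N_k/a_n+O(h_kN_k).
\end{equation}
The functional $Q_{M_{k+1},k+1}-Q_{M_k,k+1}$ annihilates $x_n$, and $\cK_M$ depends smoothly on $M$. Hence
$$
Q_{k+1}-Q_{M_k,k+1}[u]=\left(Q_{M_{k+1},k+1}-Q_{M_k,k+1}\right)[w_k]=O(\delta_kh_kN_k).
$$
Insert $\D u=q_ke_n+\D w_k$ in \eqref{eq:flux}. Since $|\D(\eta_k\cK_{M_k})|\le Cr_k^{-n}$, estimates \eqref{eq:delta} and \eqref{eq:wk} give
$$
Q_k-Q_{k+1}=q_k\int(A-M_k)e_n\cdot\D(\eta_k\cK_{M_k})+O(h_k^2N_k).
$$
On the support of $\eta_k$ we have $|\D(\eta_k(\Phi-\cK_{M_k}))|\le Cr_k^{-n}(\delta_k+|x||M'(|x|)|)$. So replacing $\cK_{M_k}$ by $\Phi$ changes the last integral by $O(\delta_k^2)$. Since $\eta_k\Phi\in H_0^1(B_1^+)$,
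$$
I_k:=\int Ae_n\cdot\D(\eta_k\Phi)=\int(A-M_k)e_n\cdot\D(\eta_k\Phi)=O(\delta_k).
$$
Using \eqref{eq:Qk}, we conclude that
\begin{equation}\label{eq:step}
Q_{k+1}=(1-I_k)Q_k+O(h_k^2N_k).
\end{equation}

\medskip\noindent\emph{Step 4: summation.}
Fix a small $h_*>0$. Let $\hat Q_k:=Q_k$ if $h_k\le h_*$, and $\hat Q_k:=N_k$ otherwise. By \eqref{eq:Qk}, $\hat Q_k\asymp N_k$. We have
$$
\left|\log(\hat Q_{k+1}/\hat Q_k)+I_k\right|\le C(h_k^2+h_{k+1}^2).
$$
Indeed, if $h_k,h_{k+1}\le h_*$, this follows from \eqref{eq:step}. Otherwise it holds because the left-hand side is bounded, by \eqref{eq:Carleson}. Since $|\Phi|/|x|+|\D\Phi|\le C|x|^{-n}$,
$$
\sum_{j=1}^{k-1}I_j=\int Ae_n\cdot\D\big((\zeta_1-\zeta_k)\Phi\big)=\cI(r_k)+O(1).
$$
By \eqref{eq:sumh} we obtain $|\log(N_k/N_1)+\cI(r_k)|\le C(1+\cE(r_k))$. Estimate \eqref{eq:asym} follows from \eqref{eq:Carleson} and the Harnack inequality.

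\medskip\noindent\emph{Step 5: the mean values.}
Let $M(s)=\mean{A}_{B_s^+}$ and $\Sigma_s:=\partial B_s\cap\{x_n>0\}$. For a.e.\ $s$ we have $sM'(s)=n(\mean{A}_{\Sigma_s}-M(s))$, which is bounded. The function $V(s):=\int_{B_s^+}|A-M(s)|^2=|B_s|\,\omega_{A,2}(0,s)^2$ satisfies $V'(s)=\int_{\Sigma_s}|A-M(s)|^2$. Hence $s^2|M'(s)|^2\le Cs^{1-n}V'(s)$, and an integration by parts gives \eqref{eq:E-mean}. The two equivalences follow from \eqref{eq:asym} and \eqref{eq:Carleson}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:sharp}}\label{sec:ex}
We use coefficients of the form considered in \cite{JMV09},
$$
A(x)=\Id+b(|x|)\Pi(x),\qquad\Pi(x):=\Id-\frac{x\otimes x}{|x|^2},\qquad|b|\le\frac12.
$$
Take $M\equiv\Id$ in Theorem~\ref{thm:asym}. The integral of $\partial_n\Phi$ over $B_1^+\setminus B_r$ vanishes by homogeneity, and $\Pi e_n\cdot\D\Phi=2|\partial B_1|^{-1}|x|^{-n}(1-x_n^2/|x|^2)$. Thus
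\begin{equation}\label{eq:radial}
\cI(r)=\frac{n-1}n\int_r^1\frac{b(s)}s\,ds,\qquad\cE(r)\le C+C\int_r^1\frac{b(s)^2}s\,ds.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
For $k\ge1$ let $t_k:=2^{-k^2}$, and choose integers $L_k$ with $4^k\le t_k\log L_k\le2\cdot4^k$. Put $\rho_1:=1/2$ and $\rho_{k+1}:=\rho_k/L_k$. With $\varphi(s):=(1-|2s-1|)_+$ and a small $\alpha=\alpha(n)>0$, define
$$
b_k(s):=\alpha4^{-k}\sum_{j=1}^{L_k-1}\varphi\left(\frac{s/\rho_{k+1}-j}{t_k}\right),\qquad b:=\mp\sum_{k\ge1}b_k.
$$
Then $b_k$ is supported in $[\rho_{k+1},\rho_k]$, $A$ is continuous, and $\int b_k\,ds/s\asymp\alpha$. Since $b^2\le\alpha|b|$, the main term in \eqref{eq:radial} dominates the error when $\alpha$ is small. Theorem~\ref{thm:asym} gives $\pm\log(u(\rho_ke_n)/\rho_k)\ge ck$ for large $k$.

Let $A_k:=b_k(|x|)\Pi$, $t:=t_k$, and $d:=\rho_{k+1}$. The Lipschitz constant of $A_k$ is at most $C4^{-k}/(td)$. Its support lies in $B_{\rho_k}$ and occupies a fraction at most $Ct(1+d/s)$ of any ball of radius $s$. Therefore
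$$
\omega_{A_k,p}(s)\le C_p4^{-k}\begin{cases}
s/(td),&s\le td,\\
(td/s)^{1/p},&td<s\le d,\\
t^{1/p},&d<s\le\rho_k,\\
(\rho_k/s)^{n/p},&s>\rho_k.
\end{cases}
$$
Integrating, we get
$$
\int_0^1\frac{\omega_{A_k,p}(s)}s\,ds\le C_p\left(4^{-k}+t_k^{1/p-1}\right),\qquad\int_{\rho_k}^1\frac{\omega_{A_k,p}(s)}s\,ds\le C_p4^{-k}.
$$
For $p=1$, subadditivity gives $\int_{\rho_k}^1\omega_A\,ds/s\le Ck$. For $p<1$ we have $\omega_{A,p}^p\le\sum_k\omega_{A_k,p}^p$, so H\"older's inequality gives $\omega_{A,p}\le C_p\sum_k2^k\omega_{A_k,p}$. The Dini integral of this sum is finite.

Finally, let $4\rho_{k+1}\le s\le\rho_k$. Then $A=\Id$ on a fixed fraction of $B_s^+$, and $|A-\Id|\ge c4^{-k}$ on a fraction at least $ct_k$. Hence $\omega_{A,p}(0,s)\ge c4^{-k}t_k^{1/p}$ for $p>1$. Integration over this range of $s$ gives the last assertion.
\end{proof}

\begin{remark}
The error term in \eqref{eq:asym} cannot be replaced by $o(\cE(r))$. Let $z(s)=\alpha(1+\log(1/s))^{-1/2}$ with $\alpha$ small, and define $b$ by $(n-1)b=sz'+nz+z^2$. A direct computation shows that $u=x_n\exp(-\int_{|x|}^1z\,ds/s)$ is a solution. By \eqref{eq:radial},
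$$
\log\frac{u(re_n)}r+\cI(r)=\frac1n\int_r^1\frac{z(s)^2}s\,ds+O(1).
$$
As $r\to0$, the right-hand side tends to infinity and is comparable to $\cE(r)$.
\end{remark}

\end{document}
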